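\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\HomLie}{HomLie}

\newcommand{\K}{\mathbb K}
\newcommand{\id}{\operatorname{id}}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\p}{\mathfrak p}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

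\title{\Large\bfseries Classification of Hom--Lie structures on
arbitrary simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the Hom--Lie structures on every simple Lie algebra, with no
restriction on the dimension or the ground field.  A Hom--Lie structure
outside the centroid exists if and only if the algebra satisfies the standard
identity of degree five.  Such an algebra is either three-dimensional over its
centroid or the derived algebra of a rank-one module of derivations, and we
compute its Hom--Lie space in both cases.  This extends a theorem of Sun, Zhang
and Zhu to infinite dimension and to characteristics \(2\) and \(3\).  No
classification of simple Lie algebras is used.
\end{abstract}

\section{Introduction}

For a linear endomorphism \(\varphi\) of a Lie algebra \(L\), put
\[
 J_\varphi(x,y,z)=[[x,y],\varphi(z)]+[[z,x],\varphi(y)]+[[y,z],\varphi(x)].
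\]
One calls \(\varphi\) a \emph{Hom--Lie structure} if \(J_\varphi=0\).  These
maps form a vector space \(\HomLie(L)\).  It contains the centroid of \(L\),
which consists of the maps commuting with all inner derivations.  We ask which
simple Lie algebras have further Hom--Lie structures, and what those structures
are.

The twisted Jacobi identity goes back to Hartwig, Larsson and
Silvestrov~\cite{HLS}.  Following work of Jin and Li~\cite{JL} on
bracket-preserving structures, Xie, Jin and Liu~\cite{XJL} showed that
\(\mathfrak{sl}_2\) is the only finite-dimensional complex simple Lie algebra
with a non-scalar Hom--Lie structure.  Makhlouf and Zusmanovich~\cite{MZ}
conjectured that in characteristic \(p>3\) one has to add only the Zassenhaus
algebras.  Sun, Zhang and Zhu~\cite{SZZ} recently proved this, and thereby
settled the problem for finite-dimensional absolutely simple Lie algebras in
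characteristic different from \(2\) and \(3\).  Their proof goes through the
families in the Block--Wilson--Premet--Strade classification.

No such list is available in characteristics \(2\) and \(3\), or in infinite
dimension.  The known infinite-dimensional results concern particular classes.
Xie and Liu~\cite{XL} dealt with simple graded algebras of finite growth,
Zusmanovich~\cite{Z} with the generalised Witt algebras \(W_G\), and Adashev,
Azizov and Voronin~\cite{AAV} with several further families in characteristic
zero.

We solve the problem for all simple Lie algebras.  The answer is governed by
the \emph{standard identity of degree five},
\begin{equation}\label{eq:St}
 \sum_{\sigma\in S_4}\operatorname{sgn}(\sigma)\,
 [x_{\sigma(1)},[x_{\sigma(2)},[x_{\sigma(3)},[x_{\sigma(4)},y]]]]=0.
\end{equation}
To describe the exceptional algebras, let \(\OO\) be a commutative associative
unital algebra over a field \(\K\), and let \(W\subseteq\Der_\K\OO\) be a
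non-zero Lie subalgebra which is also an \(\OO\)-submodule.  We call
\((\OO,W)\) a \emph{Zassenhaus pair} if \(W\) is finitely generated and
projective of rank one over \(\OO\), and the only \(W\)-stable ideals of
\(\OO\) are \(0\) and \(\OO\).  Examples are the functions and vector fields on
a smooth irreducible affine curve in characteristic zero, and the
divided-power algebra \(\OO(1;n)\) with the Zassenhaus algebra
\(W(1;n)=\OO(1;n)\partial\) in characteristic \(p\).  Let \(M_u\) denote
multiplication by \(u\in\OO\) on \(W\), and put \(M_\OO=\{M_u\mid u\in\OO\}\).

\begin{theorem}\label{thm:main}
Let \(L\) be a simple Lie algebra of any dimension over any field, and let
\(\K\) be its centroid.  Then \(\HomLie(L)\neq\K\id_L\) if and only if \(L\)
satisfies \eqref{eq:St}.  More precisely, the following hold.
\begin{enumerate}
\item[\textup{(i)}]
If \(\dim_\K L=3\), then \(\HomLie(L)\) is the six-dimensional \(\K\)-space of
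maps that are self-adjoint for the symmetric bilinear form \(\kappa\) given by
\(\kappa([x,y],z)=\det(x,y,z)\).
\item[\textup{(ii)}]
If \(\dim_\K L>3\) and \(L=[W,W]\) for a Zassenhaus pair \((\OO,W)\) over
\(\K\), then
\[
 \HomLie(L)=
 \begin{cases}
  M_\OO,&\chr\K\neq2\quad(\text{in which case }L=W),\\
  M_\OO\oplus\ad_LW,&\chr\K=2\text{ and }L=W,\\
  \K\id_L\oplus\ad_LW,&\chr\K=2\text{ and }L\neq W.
 \end{cases}
\]
\item[\textup{(iii)}]
If \(L\) is not isomorphic to an algebra in \textup{(i)} or \textup{(ii)},
then \(\HomLie(L)=\K\id_L\).
\end{enumerate}
\end{theorem}

In finite dimension this gives the conjecture of Makhlouf and Zusmanovich in
every characteristic.  Here \(W(1;n)^{(1)}\) denotes the derived algebra.

\begin{corollary}\label{cor:finite}
Let \(L\) be a finite-dimensional simple Lie algebra over an algebraically
closed field of characteristic \(p\geqslant0\).  Then
\[
 \dim\HomLie(L)=
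 \begin{cases}
  6,&\dim L=3,\\
  p^n,&p\text{ is odd and }L\simeq W(1;n)\text{ with }p^n>3,\\
  2^n+1,&p=2\text{ and }L\simeq W(1;n)^{(1)}\text{ with }n\geqslant3,\\
  1,&\text{otherwise}.
 \end{cases}
\]
\end{corollary}

The main task is to derive \eqref{eq:St} from the existence of a non-scalar
Hom--Lie structure.  Outside characteristic \(2\), we use the Hom--Jacobi
identity to construct symmetric \(2\)-cocycles.  Dzhumadil'daev and
Zusmanovich~\cite[Section~2]{DZ}, building on Filippov's work on
antiderivations, proved that a non-zero cocycle of this kind forces
\eqref{eq:St} when \(\chr\K\neq2,3\); we supply a substitute in characteristic
\(3\).  In characteristic \(2\) the bracket itself is a symmetric cocycle, and
we argue instead with the associative algebra generated by \(\HomLie(L)\).

The simple algebras satisfying \eqref{eq:St} were described by Razmyslov in
characteristic different from \(2\); see \cite{Raz} and
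\cite[Section~46]{RazBook}.  We include a short proof of the version needed
here, and prove its analogue in characteristic \(2\).

Section~\ref{sec:general} collects the general tools.  The Hom--Lie spaces of
the exceptional algebras are computed in Section~\ref{sec:exceptional}.
Sections~\ref{sec:odd} and~\ref{sec:two} show that there are no other
exceptions, and Section~\ref{sec:classification} assembles the proofs of
Theorem~\ref{thm:main} and Corollary~\ref{cor:finite}.

\section{General results on Hom--Lie structures}\label{sec:general}

Throughout, \(L\) is a simple Lie algebra, \(\K\) is its centroid, which is a
field, and \(H=\HomLie(L)\).  Cyclic sums are taken over \(x,y,z\).

\subsection{The centroid and the module structure}

If \(\varphi\in H\) and \(\gamma\in\K\), then
\[
 0=J_\varphi(x,y,\gamma z)-\gamma J_\varphi(x,y,z)
  =[[x,y],\varphi(\gamma z)-\gamma\varphi(z)].
\]
Hence \(\varphi\) is \(\K\)-linear, and from now on we work over \(\K\).

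The letters \(A,B,C,X,Y,Z\) stand for \(\ad a,\ad b,\ad c,\ad x,\ad y,\ad z\).
For an endomorphism \(f\) we write \(x(f)=[X,f]\), so that
\([x,fy]=f[x,y]+x(f)y\).  The map \(\varphi\mapsto J_\varphi\) is
\(L\)-equivariant, so \(H\) is an \(L\)-submodule of \(\End L\)
\cite[Lemma~1]{MZ}.  Put \(\g=\ad L\), and let products of spaces of operators
denote linear spans.  Since \(L\) is perfect,
\(\g\subseteq\g^2\subseteq\g^3\subseteq\cdots\).  As an identity between
operators, \(J_\varphi=0\) reads
\begin{equation}\label{eq:operator}
 [X,Y]\varphi=(\ad\varphi x)Y-(\ad\varphi y)X .
\end{equation}
In particular, \(\g H\subseteq\g^2\).

Simplicity enters in two ways.  First, the values of a non-zero
\(L\)-equivariant multilinear map into \(L\) span an ideal, and hence span
\(L\).  Secondly, by the Jacobson density theorem, \(\bigcup_k\g^k\) is
\emph{dense}: its elements take arbitrarily prescribed values on any finite
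linearly independent subset of \(L\).

\begin{lemma}\label{lem:g2}
The space \(\g^2\) is not contained in \(H\).
\end{lemma}

\begin{proof}
Otherwise \(\g^3\subseteq\g H\subseteq\g^2\), so \(H\) is dense.  Take
independent \(x,y,z\) with \([x,y]\neq0\).  There is \(\varphi\in H\) with
\(\varphi x=\varphi y=0\) and with \(\varphi z\) arbitrary.  Thus \([x,y]\) is
central, a contradiction.
\end{proof}

\subsection{Alternating sums and cocycles}

Let \(\Lambda\) be the exterior algebra on \(\xi_1,\xi_2,\ldots\).  For a
finite sequence \(x_1,x_2,\ldots\) in \(L\), put
\[
 \theta=\sum_i\xi_ix_i,\qquad
 \omega=\sum_{i<j}\xi_i\xi_j[x_i,x_j],\qquad
 \Theta=\sum_i\xi_i\ad x_i .
\]
Multilinear maps are extended to coefficients in \(\Lambda\), the coefficients
being multiplied in the order in which they are written.  A formula involving
\(\theta\), \(\omega\) or \(\Theta\) is asserted for all choices of the
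\(x_i\).  We have \(\ad\omega=\Theta^2\), and \([\omega,\theta]=0\) by the
Jacobi identity.  The coefficients of \(\Theta^2\varphi(\theta)\) are the
values of \(J_\varphi\), and \eqref{eq:St} says that \(\Theta^4=0\).

By a \emph{cocycle} we mean a bilinear map \(c\) from \(L\times L\) to a vector
space such that \(\cyc c([x,y],z)=0\).  No symmetry is assumed.  Summing this
equation over the triples \((x_i,x_j,x_k)\) and \((x_i,x_j,b)\), and then
taking \(b=\omega\), gives
\begin{equation}\label{eq:cocycle}
 c(\omega,\theta)=0,\qquad c(\omega,b)=c([\theta,b],\theta),\qquad
 c(\omega,\omega)=0 .
\end{equation}

Let \(\mu\colon L\otimes L\to L\) be the bracket, and let \(s\) and \(t\)
denote \(\Theta\) acting on the first and second factor of \(L\otimes L\).
Then
\[
 st=-ts,\qquad \Theta\mu=\mu(s+t),\qquad \Theta^2\mu=\mu(s^2+t^2).
\]

\subsection{Commutative algebras of operators}

We identify \(L\) with the ideal \(\ad L\) of \(\Der L\).  Its centraliser is
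zero.  Hence, if \(W\) is a Lie algebra with \(L\subseteq W\subseteq\Der L\),
every non-zero ideal of \(W\) contains \(L\).  The first part of the next lemma
is a variant of Posner's theorem that a commutative differentiably simple ring
has an identity~\cite{Posner}.

\begin{lemma}\label{lem:pair}
Let \(L\subseteq W\subseteq\Der L\) be a Lie algebra.  Let
\(\OO\subseteq\End W\) be a commutative subalgebra which contains \(\id_W\) and
is stable under \(f\mapsto w(f)\) for all \(w\in W\).  Suppose that no non-zero
element of \(\OO\) vanishes on \(L\).
\begin{enumerate}
\item If some \(\OO\)-linear map \(W\to\OO\) is non-zero on \(L\), then the
only \(W\)-stable ideals of \(\OO\) are \(0\) and \(\OO\).
\item If \(\OO\neq\K\) and
\begin{equation}\label{eq:rank-one}
 x(f)y=y(f)x\qquad(x,y\in W,\ f\in\OO),
\end{equation}
then \(1=\sum_iy_i(f_i)\) for some \(y_i\in W\) and \(f_i\in\OO\), and
\((\OO,W)\) is a Zassenhaus pair.
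\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let \(I\) be the ideal generated by the sets \(\lambda(L)\), where
\(\lambda\in\Hom_\OO(W,\OO)\).  It is non-zero, and it is stable because \(W\)
acts on \(\Hom_\OO(W,\OO)\).  If \(I'\) is any non-zero stable ideal, then
\(I'L\) is a non-zero ideal of \(W\).  Therefore
\begin{equation}\label{eq:least}
 L\subseteq I'L\qquad\text{and}\qquad I\subseteq I'I .
\end{equation}

Take \(0\neq a\in I\), and apply \eqref{eq:least} to the stable ideal generated
by \(a\).  We obtain \(a=Pa\), where \(P=\sum_ib_iD_i\) is a finite sum,
\(b_i\in I\), and each \(D_i\) is a word of length at most \(m\) in a finite
set of derivations from \(W\).  Let \(N\subseteq I\) be the ideal generated by
the finitely many elements \(D(b_i)\), where \(D\) is such a word of length at
most \(2m\).  Expand \(a=P^{2k}a\) by the Leibniz rule.  Each term has \(2k\)
factors \(D(b_i)\), whose words have total length at most \(2km\).  At least
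\(k\) of these factors therefore lie in \(N\).  Thus \(\bigcap_kN^k\) is a
non-zero stable ideal, and so \(I\subseteq N^2\subseteq N\subseteq I\).

Hence \(I\) is finitely generated and \(I^2=I\).  By Nakayama's lemma it is
generated by an idempotent \(e\).  Since \(L\subseteq IL\), the element \(1-e\)
vanishes on \(L\).  Thus \(I=\OO\), and the assertion follows from
\eqref{eq:least}.

(2) The map \(x\mapsto x(f)\) is \(\OO\)-linear, because
\((gx)(f)y=y(f)gx=g\,x(f)y\).  If it vanishes on \(L\), then \(f\) commutes
with \(\ad L\).  In that case \(f\) preserves \(L=[L,L]\) and acts on it as a
scalar, so \(f\in\K\).  Thus (1) applies.  The elements \(x(f)\) span a
non-zero stable ideal, whence \(1=\sum_iy_i(f_i)\).  By \eqref{eq:rank-one},
\(x=\sum_ix(f_i)y_i\) for every \(x\in W\).  So \(W\) embeds in \(\Der\OO\) and
is finitely generated and projective.  After localisation at a maximal ideal,
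some \(y_i(f_i)\) is a unit, and \eqref{eq:rank-one} shows that \(y_i\) is a
free generator.
\end{proof}

\section{The three-dimensional case and Zassenhaus pairs}
\label{sec:exceptional}

In this section the characteristic is arbitrary.

\subsection{Three-dimensional algebras}

The following is a basis-free form of the familiar calculation for
\(\mathfrak{sl}_2\); compare \cite[Proposition~1]{MZ}.

\begin{proposition}\label{prop:three}
If \(\dim L=3\), then \(L\) satisfies \eqref{eq:St}, and \(H\) is as in
Theorem~\ref{thm:main}\textup{(i)}.
\end{proposition}

\begin{proof}
Identity \eqref{eq:St} holds because it is alternating in four variables.  The
bracket \(\bigwedge^2L\to L\) is bijective, so \(\kappa\) is well defined and
non-degenerate.  Take a basis \(e_1,e_2,e_3\) of determinant \(1\), and put
\(e^1=[e_2,e_3]\), \(e^2=[e_3,e_1]\), \(e^3=[e_1,e_2]\).  Then
\(J_\varphi(e_1,e_2,e_3)=\sum_i[e^i,\varphi e_i]\).  This vanishes exactly when
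the tensor \(\sum_ie^i\otimes\varphi e_i\) is symmetric, that is, when
\(\kappa(\varphi a,b)\) is symmetric in \(a\) and \(b\).  The case
\(\varphi=\id_L\) shows that \(\kappa\) is symmetric.
\end{proof}

\subsection{Algebras arising from Zassenhaus pairs}

\begin{proposition}\label{prop:zassenhaus}
Suppose that \(\dim L>3\) and that \(L=[W,W]\) for a Zassenhaus pair
\((\OO,W)\).  Then \(L\) satisfies \eqref{eq:St}, and \(H\) is as in
Theorem~\ref{thm:main}\textup{(ii)}.
\end{proposition}

\begin{proof}
Fix a maximal ideal \(\p\) of \(\OO\), and put \(R=\OO_\p\).

\smallskip\noindent\textbf{A local generator.}
The ideal generated by \(L(\OO)\) is non-zero and \(W\)-stable.  Hence some
\(\partial\in L\) satisfies \(\partial(\OO)\not\subseteq\p\), and then
\(W_\p=R\partial\).  As \(\p\) is arbitrary, \(\OO L=W\).  The preimage in
\(\OO\) of a \(\partial\)-stable ideal of \(R\) is \(W\)-stable.  So \(\OO\)
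embeds in \(R\), and the only \(\partial\)-stable ideals of \(R\) are \(0\) and
\(R\).

Write \(g'=\partial(g)\).  If \(c\in R\) and \(c'=0\), then
\(\{a\in\OO\mid ac\in\OO\}\) is a non-zero \(W\)-stable ideal, so \(c\in\OO\).
Moreover, \(M_c\) commutes with \(\ad W\) and restricts to an element of the
centroid of \(L\).  Hence \(c\in\K\).

We identify \(g\partial\) with \(g\).  Then \(L\) is a subspace of \(R\) which
contains \(1\) and is closed under differentiation, and \([g,h]=gh'-g'h\).
Each term of \(\Theta^4g\) contains four derivatives of \(\theta\), of total
order at most \(4<0+1+2+3\).  Two of them coincide, so \(\Theta^4=0\).

\smallskip\noindent\textbf{Wronskians.}
We claim that some four elements of \(L\) have an invertible Wronskian.  The
Wronskians of any given size generate a \(\partial\)-stable ideal of the local
ring \(R\), so either they all vanish or one of them is a unit.  If the claim
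fails, there are \(g_1,\ldots,g_m\in L\), with \(m\leqslant3\), whose Wronskian
is a unit, while all Wronskians of size \(m+1\) vanish.  For each \(g\in L\) we
can then find \(c_i\in R\) with
\(\partial^kg=\sum_ic_i\,\partial^kg_i\) for \(0\leqslant k\leqslant m\).
Differentiation gives \(\sum_ic_i'\,\partial^kg_i=0\) for \(k<m\), so
\(c_i\in\K\).  This contradicts \(\dim L>3\).

\smallskip\noindent\textbf{The local form of a Hom--Lie structure.}
Let \(\varphi\in H\).  Since \(1\in[L,L]\), some bracket \([a,b]\) with
\(a,b\in L\) is a unit of \(R\).  In \(R\) we have
\[
 [a,b]\,\varphi(g)=b\,[a,\varphi(g)]-a\,[b,\varphi(g)].
\]
As \(\g H\subseteq\g^2\), it follows that \(\varphi(g)=ug+vg'+wg''\) for some
\(u,v,w\in R\).  Since \(\omega=\theta\theta'\) and \(\omega'=\theta\theta''\),
any operator of this form satisfies
\begin{equation}\label{eq:local}
 [\omega,\varphi(\theta)]
 =(2v+w')\,\theta\theta'\theta''+w\,\theta\theta'\theta'''.
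\end{equation}
The coefficients of \(\theta\theta'\theta''\theta'''\) are the Wronskians of
size four.  Multiplying \eqref{eq:local} by \(\theta''\) and by \(\theta'''\),
we see that it vanishes if and only if \(w=0\) and \(2v=0\).  Thus
\(\varphi=M_{u+v'}+\ad v\), where \(v=0\) unless \(\chr\K=2\).

\smallskip\noindent\textbf{Conclusion.}
Let \(\mathcal D\subseteq\Hom(L,W)\) be \(M_\OO\) if \(\chr\K\neq2\), and
\(M_\OO+\ad W\) if \(\chr\K=2\).  The latter sum is direct, by the claim on
Wronskians.  Since \(f\ad y=\ad(fy)+M_{y(f)}\), the space \(\mathcal D\) is an
\(\OO\)-submodule.  Choose \(d\in\OO\setminus\p\) with \(d(u+v')\in\OO\) and
\(dv\in W\).  Squares are constants in characteristic \(2\), so in all cases
\(d^2\varphi\in\mathcal D\).  As \(\p\) is arbitrary, \(\varphi\in\mathcal D\).
Conversely, \eqref{eq:local} shows that every element of \(\mathcal D\) which
preserves \(L\) belongs to \(H\).

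It remains to determine the \(W\)-stable subalgebra
\(\OO_L=\{f\in\OO\mid fL\subseteq L\}\).  If \(\chr\K\neq2\), the identity
\(2f[x,y]=[fx,y]+[x,fy]\) gives \(L=\OO L=W\).  If \(\chr\K=2\) and
\(\OO_L\neq\K\), we apply Lemma~\ref{lem:pair}(2) to \(\OO_L\) acting on \(L\).
It gives \(1=\sum_iy_i(f_i)\) with \(y_i\in L\) and \(f_i\in\OO_L\).  Every
\(x\in W\) then equals \(\sum_ix(f_i)y_i\in L\).  So either \(L=W\) and
\(\OO_L=\OO\), or \(L\neq W\) and \(\OO_L=\K\).
\end{proof}

\begin{remark}
Both alternatives occur in characteristic \(2\).  There \([g,h]=(gh)'\), so
\(W(1;n)^{(1)}\) has codimension one in \(W(1;n)\).  On the other hand,
\(\partial\) is surjective on \(\OO=\bigcup_n\OO(1;n)\), and
\(\OO\partial=\bigcup_nW(1;n)^{(1)}\) is itself simple.
\end{remark}

\subsection{Finite-dimensional pairs}

The next lemma belongs in substance to the theory of Lie algebras with a
subalgebra of codimension one; see \cite{Elduque} and the references there.  We
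give a proof that covers every characteristic.

\begin{lemma}\label{lem:finite}
Let \((\OO,W)\) be a Zassenhaus pair over an algebraically closed field \(\K\),
with \(N=\dim\OO\) finite.  Then \(\chr\K=p>0\), and
\((\OO,W)\simeq(\OO(1;n),W(1;n))\) for some \(n\geqslant1\).
\end{lemma}

\begin{proof}
Derivations kill idempotents, so \(\OO\) is local and \(W=\OO\partial\) for
some \(\partial\).  Let \(\varepsilon\colon\OO\to\K\) be the residue map.  The
map \(a\mapsto\sum_k\varepsilon(\partial^ka)x^{(k)}\) is a homomorphism into
the algebra of formal divided-power series, and it turns \(\partial\) into
\(x^{(k)}\mapsto x^{(k-1)}\).  Its kernel is a stable ideal, so it is an
embedding.  Call the index of the first non-zero coefficient of a series its
\emph{order}.  The orders occurring in \(\OO\) are \(0,\ldots,N-1\), where
\(N\geqslant2\).  Multiplying elements of orders \(k\) and \(N-k\), we get
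\(\binom Nk=0\) in \(\K\) for \(0<k<N\).  Hence \(\chr\K=p>0\) and \(N=p^n\).

A series \(z\) of positive order has divided powers \(z^{(j)}\), which obey the
usual rules \cite[Chapter~2]{Strade}.  In particular,
\(\partial z^{(j)}=z^{(j-1)}\partial z\), and \(z^{(j)}\) is a scalar multiple
of a product of elements \(z^{(p^i)}\) with \(p^i\leqslant j\).  If \(z\) has
order \(p^a\), then \(z^{(j)}\) has order \(jp^a\).

For \(k=1,\ldots,n\) in turn, we construct \(z_k\in\OO\) of order \(p^{n-k}\)
such that \(z_k^{(j)}\in\OO\) for all \(j<p^k\).  Start with any \(z\in\OO\) of
order \(p^{n-k}\).  Suppose that \(1\leqslant i<k\) and that \(z^{(j)}\in\OO\)
for \(j<p^i\); this is automatic for \(i=1\).  Both \(z^{(p^i)}\) and
\(z_i^{(p^i)}\) lie in \(\partial^{-1}(\OO)\), which has dimension \(N+1\).
The second has order \(N\), so it does not lie in \(\OO\).  Since
\[
 (z+cz_i)^{(p^i)}\equiv z^{(p^i)}+c^{p^i}z_i^{(p^i)}\pmod\OO
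 \qquad(c\in\K),
\]
we may replace \(z\) by a suitable \(z+cz_i\), of the same order, and obtain
\(z^{(j)}\in\OO\) for \(j<p^{i+1}\).  Doing this for \(i=1,\ldots,k-1\)
produces \(z_k\).

The elements \(z_n^{(j)}\), \(0\leqslant j<p^n\), form a basis of \(\OO\).  The
generator \((\partial z_n)^{-1}\partial\) of \(W\) sends \(z_n^{(j)}\) to
\(z_n^{(j-1)}\), as required.
\end{proof}

\section{Characteristic different from two}\label{sec:odd}

Throughout this section, \(\chr\K\neq2\).

\subsection{Symmetric cocycles}

For \(\chr\K\neq3\), the first part of the following lemma is due to
Dzhumadil'daev and Zusmanovich~\cite[Section~2]{DZ}.

\begin{lemma}\label{lem:symmetric}
Suppose that \(L\) does not satisfy \eqref{eq:St}.
\begin{enumerate}
\item Every symmetric cocycle \(c\) is invariant, that is,
\(c([x,a],b)+c(a,[x,b])=0\).  If \(\chr\K\neq3\), then \(c=0\).
\item Let \(c_{x_1,x_2,x_3,x_4}\) be a symmetric cocycle that is an alternating
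multilinear function of \(x_1,\ldots,x_4\in L\), and put
\(\nu=\sum_{i<j<k<l}\xi_i\xi_j\xi_k\xi_l\,c_{x_i,x_j,x_k,x_l}\).  If
\(\nu(a,\theta)=0\) for all \(a\in L\), then \(\nu=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write \(c_x=c(x,\cdot)\).  By \eqref{eq:cocycle} and symmetry,
\(c_\omega=-c_\theta\Theta\).  The cocycle equation for \(\theta,\omega,b\)
gives \(c_\omega\Theta=c_\theta\Theta^2\).  Hence \(c_\omega\Theta=0\).  The
cocycle equation also gives \(c_\theta\mu=c(t-s)\) and
\(c_\omega\mu=c(t^2-s^2)\), where \(c\) is regarded as a linear map on
\(L\otimes L\).  Composing \(c_\omega=-c_\theta\Theta\) and
\(c_\omega\Theta=0\) with \(\mu\), we therefore obtain
\[
 c(t^2-s^2)=c\,st,\qquad c\,st(s+t)=0 .
\]
The second equation says that \(c\,st^2=c\,s^2t\).  Multiplying the first by
\(s\) on the right, we find
\begin{equation}\label{eq:cubic}
 c\,s^3=2c\,s^2t=2c\,st^2 .
\end{equation}
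Thus \(c\,s^4=2c\,s^2t^2\), and also \(c\,s^4=-2c\,s^3t=-4c\,s^2t^2\).  It
follows that \(3c(\Theta^4a,b)=0\).  The coefficients of the elements
\(\Theta^4a\) span \(L\), so \(c=0\) if \(\chr\K\neq3\).

Let \(\chr\K=3\), and put \(\tau(x,a,b)=c([x,a],b)+c(a,[x,b])\).  The cocycle
equation gives
\[
 \tau(x,a,b)-\tau(a,x,b)=3c([x,a],b)=0,
\]
so \(\tau\) is totally symmetric.  Cocycles form an \(L\)-module, so \(\tau\)
is a cocycle in its last two arguments, and hence in any two.  Let \(s,t,r\)
denote \(\Theta\) acting on the three factors of \(L^{\otimes3}\).  By
\eqref{eq:cubic}, \(\tau s^2(s+t)=\tau s^2(s+r)=0\).  Since
\[
 (s+t)(s+r)+(s+r)(s+t)=2s^2,
\]
we get \(\tau s^4=0\).  Hence \(\tau=0\).

(2) First we note that \(\dim L\geqslant5\).  Clearly \(\dim L\geqslant4\).  If
equality held, the coefficients of \(\Theta^4\) would span a one-dimensional
submodule of \(\End L\), and so would be scalars.  They have trace zero,
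because \(\tr(\Theta\,\Theta^3)=-\tr(\Theta^3\Theta)\).  This would force
\(\Theta^4=0\).

Now extend any independent \(x_1,\ldots,x_4\) to independent
\(x_1,\ldots,x_5\), and let \(c_i\) be the cocycle obtained by omitting
\(x_i\).  By hypothesis, \(\sum_i(-1)^ic_i(a,x_i)=0\) for all \(a\).  By
invariance, \(\sum_i(-1)^ic_i(a,Px_i)=0\) for all \(P\in\bigcup_k\g^k\).
Density now gives \(c_5=0\).
\end{proof}

\subsection{Algebras that do not satisfy the standard identity}

\begin{theorem}\label{thm:odd-scalar}
If \(\chr\K\neq2\) and \(L\) does not satisfy \eqref{eq:St}, then
\(H=\K\id_L\).
\end{theorem}

\begin{proof}
We calculate with operators on the \(L\)-module \(H\oplus L\).  The action of
\(a\in L\) is denoted simply by \(a\), and we define \(\bar a\) by
\(\bar a(\varphi,y)=(0,\varphi(a))\).  Then
\(a\bar b-\bar ba=\overline{[a,b]}\).  The Hom--Jacobi identity says that
\((a,b)\mapsto a\bar b\) is a cocycle.  By the Jacobi identity, so is
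\((a,b)\mapsto\bar ba\).  Hence \eqref{eq:cocycle} gives
\begin{equation}\label{eq:bar}
 \omega\bar\theta=\bar\theta\omega=0,\qquad \omega\bar\omega=0,\qquad
 \omega\bar b\omega=[\theta,b]\,\bar\theta\omega=0 .
\end{equation}
Put \(\dot a=[\omega,a]\) and \(F(a,b)=\omega\bar ba\).  Then \(F\) is a
cocycle, and \(F(a,\omega)=0\).

\smallskip\noindent\textbf{The first symmetric cocycle.}
Consider the cocycle \(\nu(a,b)=\omega\bar ba\omega\).  By \eqref{eq:bar},
\(\nu(a,b)=-F(\dot a,b)\).  The cocycle equation for \(F\) on \(\omega,a,b\)
reads \(F(\dot a,b)=F(\dot b,a)\), so \(\nu\) is symmetric.  Also
\(\nu(a,\theta)=0\).  Lemma~\ref{lem:symmetric}(2) yields
\begin{equation}\label{eq:nu}
 \omega\bar ba\omega=0,\qquad \omega\bar b\dot a=0\qquad(a,b\in L).
\end{equation}

\smallskip\noindent\textbf{The second symmetric cocycle.}
Put \(G(a,b,c)=\omega\bar cba\omega\).  This is a cocycle in \((b,c)\).  By
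\eqref{eq:nu}, it is symmetric in \(a\) and \(b\), and
\[
 G(a,b,c)=-\omega\bar cb\dot a=F([\dot a,b],c).
\]
The cocycle equation for \(F\) on \(\dot a,b,c\) therefore becomes
\begin{equation}\label{eq:G}
 G(a,c,b)=G(a,b,c)+F([b,c],\dot a).
\end{equation}
The last term is a cocycle in \((b,c)\), by the Jacobi identity.  Thus, for
fixed \(a\), the map \(\nu_a(b,c)=G(a,b,c)+G(a,c,b)\) is a symmetric cocycle.
We have \(G(a,b,\theta)=0\) by \eqref{eq:bar}, and
\(G(a,\theta,b)=G(\theta,a,b)=0\) because \(\dot\theta=0\).  Hence
\(\nu_a(b,\theta)=0\), and Lemma~\ref{lem:symmetric}(2) gives \(\nu_a=0\).

\smallskip\noindent\textbf{Conclusion.}
The map \(G\) is symmetric in its first two arguments and antisymmetric in its
last two, so \(G=0\).  By \eqref{eq:G}, \(F(x,\dot a)=0\) for all
\(x\in[L,L]=L\).  Using \eqref{eq:bar} once more, we get
\[
 0=\omega(\omega\bar a-\bar a\omega)x=\omega^2\bar ax .
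\]
Applied to \(\varphi\in H\), this says that \(\Theta^4(x(\varphi)a)=0\).  If
\(H\neq\K\id_L\), the elements \(x(\varphi)a\) span \(L\).  Then
\(\Theta^4=0\), contrary to the hypothesis.
\end{proof}

\subsection{Algebras that satisfy the standard identity}

The following is essentially Razmyslov's theorem~\cite{Raz,RazBook}.  The idea
of using the coefficients of \(\Theta^3\) is also his.

\begin{proposition}\label{prop:odd-pair}
If \(\chr\K\neq2\), \(\dim L>3\), and \(L\) satisfies \eqref{eq:St}, then
\((\OO,L)\) is a Zassenhaus pair for some subalgebra \(\OO\subseteq\End L\).
\end{proposition}

\begin{proof}
Replace \(\theta\) by \(\theta+\xi a\) in \(\Theta^4=0\), where \(\xi\) is a
new generator.  This gives \(\Theta^2[\Theta a,b]+[\Theta a,\Theta^2b]=0\).
Together with anticommutativity, it yields
\begin{equation}\label{eq:polar}
 \mu(s^3+2st^2)=0,\qquad \mu(t^3+2s^2t)=0 .
\end{equation}
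Hence \(2\Theta^3\mu=2\mu(s^2+t^2)(s+t)=\mu(s^3+t^3)\).  Every coefficient
\(f\) of \(\Theta^3\) thus satisfies
\begin{equation}\label{eq:half}
 2f[x,y]=[fx,y]+[x,fy],
\end{equation}
which is equivalent to \(x(f)y=y(f)x\).

Let \(f\) be any solution of \eqref{eq:half}.  Then \(\ad(fx)=2fX-Xf\).  Apply
\(\ad\) to the equations
\[
 2f\omega=\sum_{i<j}\xi_i\xi_j\bigl([fx_i,x_j]+[x_i,fx_j]\bigr),
 \qquad
 [f\theta,\omega]+[\theta,f\omega]=0 .
\]
After simplification, we obtain
\[
 2f\Theta^2=\Theta f\Theta+\Theta^2f,\qquad
 \Theta f\Theta^2=\Theta^2f\Theta .
\]
Multiplying the first equation by \(\Theta\) on either side, and using the
second, gives \(f\Theta^3=\Theta f\Theta^2=\Theta^3f\).

Let \(\OO\) be the unital algebra generated by all coefficients of
\(\Theta^3\).  It is commutative and \(L\)-stable, and it satisfies
\eqref{eq:rank-one} by the Leibniz rule.  By Lemma~\ref{lem:pair}(2), it
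suffices to show that \(\OO\neq\K\).

Suppose that the coefficients of \(\Theta^3\) are scalars
\(\gamma(x_i,x_j,x_k)\).  Then \(\Theta^4=0\) gives
\(\sum_{i=1}^4(-1)^i\gamma(x_1,\ldots,\widehat{x_i},\ldots,x_4)\,x_i=0\).
Since \(\dim L>3\), it follows that \(\gamma=0\), so \(\Theta^3=0\).  By
\eqref{eq:polar}, \(\Theta^2\mu t=\mu(s^2t+t^3)=0\).  This says that
\(\Theta^2AB\theta=0\) for all \(a,b\in L\), which contradicts
Lemma~\ref{lem:g2}.
\end{proof}

\section{Characteristic two}\label{sec:two}

Throughout this section, \(\chr\K=2\).  On any Lie algebra over \(\K\), the
expression
\[
 \Pi(x,y,z,w)=[[x,y],[z,w]]+[[y,z],[x,w]]+[[z,x],[y,w]]
\]
is alternating in all four variables.  The coefficients of \(\Theta^3\) are the
operators \(\Pi(x,y,z,\cdot)=\cyc[X,Y]Z\), and those of
\(\Theta^4=(\ad\omega)^2\) are the operators \(\ad\Pi(x,y,z,w)\).  So \(L\)
satisfies \eqref{eq:St} if and only if \(\Pi=0\) on \(L\).

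For an endomorphism \(P\), put \(\delta P(a,b)=P[a,b]+[Pa,b]+[a,Pb]\).  Then
\begin{equation}\label{eq:delta}
 \delta(XY)(a,b)=[Xa,Yb]+[Ya,Xb]=\Pi(x,y,a,b)+[[x,y],[a,b]].
\end{equation}
In particular, \(\delta(XY)(a,b)=\delta(AB)(x,y)\).

\subsection{Self-adjoint operators}

\begin{lemma}\label{lem:adjoint}
Let \(L\subseteq W\subseteq\Der L\) be a Lie algebra, and put
\[
 \OO=\{f\in\End W\mid[fa,b]=[a,fb]\text{ for all }a,b\in W\}.
\]
If \(\OO\neq\K\), then \((\OO,W)\) is a Zassenhaus pair.
\end{lemma}

\begin{proof}
Adjoint operators are taken in \(W\).  The space \(\OO\) is \(W\)-stable, and
\(Af=\ad(fa)\) for \(f\in\OO\).  Right multiplication by \(f\) is therefore
defined on \((\End W)/\ad W\).  The map \(\beta(a,b)=AB+\ad W\) is symmetric,
so \(\beta(a,b)f=\beta(a,fb)=\beta(fa,b)\).  Consequently
\[
 \beta(fga,b)=\beta(ga,b)f=\beta(a,gb)f=\beta(fa,gb)=\beta(gfa,b)
 \qquad(f,g\in\OO).
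\]
If \(\OO\) is not commutative, the elements \([f,g]a\) span a non-zero ideal of
\(W\), so \(\beta(L,W)=0\).  Every product of inner derivations of \(L\) is
then a derivation.  By density, so is \(\id_L\), which is absurd.

Thus the elements of \(\OO\) commute, and hence \(\OO\) is closed under
composition.  Its defining condition is \eqref{eq:rank-one}.  If \(fL=0\), then
\([fW,L]=[W,fL]=0\), so \(f=0\).  Lemma~\ref{lem:pair}(2) now applies.
\end{proof}

\subsection{Algebras that do not satisfy the standard identity}

\begin{theorem}\label{thm:two-scalar}
If \(\chr\K=2\) and \(L\) does not satisfy \eqref{eq:St}, then \(H=\K\id_L\).
\end{theorem}

\begin{proof}
For \(\varphi\in H\), put \(S_\varphi(a,b)=[\varphi a,b]+[a,\varphi b]\).
Suppose first that every \(S_\varphi\) vanishes.  If \(H\neq\K\id_L\), then
Lemma~\ref{lem:adjoint} applies with \(W=L\), and
Proposition~\ref{prop:zassenhaus} gives \eqref{eq:St}.  So \(H=\K\id_L\) in
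this case.

Assume now that some \(S_\varphi\) is non-zero.  Then the values of the maps
\(S_\varphi\) span \(L\), as do the values of \(\Pi\).  We shall reach a
contradiction.

\smallskip\noindent\textbf{The inclusion \(\g^2H\subseteq\g^2\).}
Let \(\z\subseteq\g^2\) be the span of the operators \(\Pi(x,y,z,\cdot)\).  For
\(\varphi\in H\) we have \(\Theta^3\varphi(\theta)=0\), that is,
\[
 \Pi(x,y,z,\varphi w)
 =\Pi(\varphi x,y,z,w)+\Pi(x,\varphi y,z,w)+\Pi(x,y,\varphi z,w).
\]
Hence \(\z H\subseteq\z\).  The map \(\beta(a,b)=AB+\z\) is an
\(L\)-equivariant cocycle with values in \(\g^2/\z\).  By \eqref{eq:cocycle},
\(\beta(\omega,\omega)=0\), so \(\z\) contains the coefficients of
\(\Theta^4\).  Thus \(\g\subseteq\z\), and therefore \(\g H\subseteq\z\).  It
follows that \(\beta\) is symmetric and, by \eqref{eq:operator}, that
\(\beta(\varphi a,b)=\beta(a,\varphi b)\).  The action of \(x\in L\) on
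\(\g^2/\z\) is given by
\[
 x\cdot\beta(a,b)=\beta([x,a],b)+\beta(a,[x,b])=\beta([a,b],x).
\]
So \(\beta(S_\varphi(a,b),x)=x\cdot(\beta(\varphi a,b)+\beta(a,\varphi b))=0\),
and \(\beta=0\).  Hence \(\g^2=\z\), which gives \(\g^2H\subseteq\g^2\).

\smallskip\noindent\textbf{The elements of \(H\) commute.}
The trilinear map \(\gamma(a,b,c)=ABC+\g^2\in\g^3/\g^2\) is symmetric.  By
\eqref{eq:operator} and the preceding step,
\(\gamma(a,\varphi b,c)=\gamma(a,b,\varphi c)\).  So an element of \(H\) can be
moved from any argument to any other, and
\[
 \gamma(\varphi\psi a,b,c)=\gamma(a,\varphi b,\psi c)=\gamma(\psi\varphi a,b,c)
 \qquad(\varphi,\psi\in H).
\]
Suppose that \([H,H]\neq0\).  The elements \([\varphi,\psi]a\) then span \(L\),
so \(\gamma=0\).  Hence \(\g^3=\g^2\), and \(\g^2\) is dense.

Fix \(\varphi\in H\) and \(x,y,z\in L\).  Let \((u_i,v_i)\) run through the six
pairs obtained from \((\varphi[x,y],z)\) and \((\varphi z,[x,y])\) by permuting
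\(x,y,z\) cyclically.  By \eqref{eq:operator} and the Jacobi identity,
\(\sum_i(\ad u_i)(\ad v_i)=0\).  The symmetry of \eqref{eq:delta} then gives
\(\sum_i\delta P(u_i,v_i)=0\) for all \(P\in\g^2\).  By density we may choose
\(P\) fixing every \(u_i\), \(v_i\) and \([u_i,v_i]\).  We obtain
\[
 0=\sum_i[u_i,v_i]=\cyc S_\varphi([x,y],z).
\]
Thus \(S_\varphi\) is a symmetric cocycle.  On the other hand, the last
equation of \eqref{eq:cocycle}, applied to the cocycle
\((a,b)\mapsto[a,\varphi b]\), says that
\begin{equation}\label{eq:pfaffian}
 \cyc S_\varphi([x,y],[z,w])=0 .
\end{equation}
The cocycle equation for \(S_\varphi\) gives
\[
 S_\varphi(\Pi(x,y,z,w),a)
 =\cyc\bigl(S_\varphi(A[x,y],[z,w])+S_\varphi([x,y],A[z,w])\bigr).
\]
By the Leibniz rule, the right-hand side is a sum of four instances of
\eqref{eq:pfaffian}.  Hence \(S_\varphi=0\) for every \(\varphi\), contrary to
our assumption.  Therefore \([H,H]=0\).

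\smallskip\noindent\textbf{The algebra generated by \(H\).}
This algebra \(\OO\) is commutative and \(L\)-stable.  For \(f,g\in\OO\) and
\(x\in L\), put
\[
 \{g,f\}_x=(gx)(f)+g\,x(f)\in\OO .
\]
As in Grabowski's study of anchors~\cite{Grabowski}, we expand \([gx,fy]\) in
the two possible orders.  Using also \([fx,fx]=0\), we obtain
\[
 \{g,f\}_x\,y=\{f,g\}_y\,x,\qquad \{f,f\}_x\,x=0 .
\]
The first equation shows that \(x\mapsto\{g,f\}_x\) is \(\OO\)-linear.
Together, the two give \(\{f,f\}_x^2\,y=\{f,f\}_y\{f,f\}_x\,x=0\).  Thus
\(\{f,f\}_x^2=0\).

Now let \(f\in H\) and \(g\in\OO\).  Extend the notation \(S_g\) to \(\OO\), so
that \(S_g(x,y)=x(g)y+y(g)x\).  For an expression \(E(z)\), put
\(\Delta_gE(z)=E(gz)+gE(z)\).  The Hom--Jacobi identity for \(f\) reads
\(\cyc[x,y](f)\,z=0\).  Applying \(\Delta_g\) in the variable \(z\), we get
\begin{equation}\label{eq:first-difference}
\begin{split}
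 z(f)S_g(x,y)={}&\bigl(\{g,f\}_{[y,z]}+\{y(g),f\}_z\bigr)x\\
 &+\bigl(\{g,f\}_{[x,z]}+\{x(g),f\}_z\bigr)y .
\end{split}
\end{equation}
Next apply \(\Delta_f\) in \(z\), and then \(\Delta_g\) in \(x\).  This gives,
in turn,
\[
 \{g,f\}_zS_f(x,y)=\{f,f\}_zS_g(x,y),\qquad
 \{g,f\}_z\{g,f\}_x=\{f,f\}_z\{g,g\}_x .
\]
Taking \(x=z\) shows that \(\{g,f\}_z\) is nilpotent.

The elements \(\{g,f\}_z\), with \(g\in\OO\), \(f\in H\) and \(z\in L\),
therefore generate a proper \(L\)-stable ideal of \(\OO\).  They are values of
\(\OO\)-linear maps \(L\to\OO\), so Lemma~\ref{lem:pair}(1) forces them all to
vanish.  Now \eqref{eq:first-difference} says that \(z(f)S_g(x,y)=0\).  The
values of the maps \(S_g\) span \(L\), so \(z(f)=0\) for all \(z\in L\) and
\(f\in H\).  Hence every \(S_f\) with \(f\in H\) vanishes, which is the
required contradiction.
\end{proof}

\subsection{Algebras that satisfy the standard identity}

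Here \(\Theta^3=0\), so the construction in Proposition~\ref{prop:odd-pair}
yields nothing.  The coefficient algebra need not act on \(L\), and we
construct it on a larger algebra of derivations.

\begin{theorem}\label{thm:two-pair}
If \(\chr\K=2\), \(\dim L>3\), and \(L\) satisfies \eqref{eq:St}, then
\(L=[W,W]\) for a Zassenhaus pair \((\OO,W)\) with \(W\subseteq\Der L\) and
\(\OO\subseteq\End W\).
\end{theorem}

\begin{proof}
By Zorn's lemma, there is a maximal subspace \(W\) such that
\(L\subseteq W\subseteq\Der L\), \([W,W]=L\), and \(\Pi=0\) on \(W\).  Until
the last step, adjoint operators, \(\theta\) and \(J\) are formed in \(W\).

\smallskip\noindent\textbf{Symmetric biderivations.}
For \(\mathbf x=(x,y,z)\in W^3\) and \(a,b\in W\), put
\[
 Q_{\mathbf x}(a)=\cyc[X,Y][Z,A],\qquad
 P_{\mathbf x}(a,b)=Q_{\mathbf x}(a)b .
\]
By \eqref{eq:delta},
\(\delta(Q_{\mathbf x}(a))(b,c)=[\Pi(x,y,z,a),[b,c]]=0\).  So
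\(Q_{\mathbf x}(a)\) is a derivation of \(W\) with image in \(L\).  The
elements \(P_{\mathbf x}(a,b)\) are the coefficients of
\(\Theta^2[\Theta a,b]\), which equals \(\Theta^2[a,\Theta b]\) because
\(\Theta^3=0\).  Hence \(P_{\mathbf x}\) is symmetric, it is a derivation in
each argument, and
\begin{equation}\label{eq:JAB}
 J_{AB}(\mathbf x)=P_{\mathbf x}(a,b).
\end{equation}

\smallskip\noindent\textbf{A symmetric map in seven variables.}
For \(\mathbf u\in W^3\), put
\(\Phi(\mathbf x,a,\mathbf u)=J_{Q_{\mathbf x}(a)}(\mathbf u)\).  By
\eqref{eq:JAB},
\[
 \Phi(\mathbf x,a,\mathbf u)=\cyc P_{\mathbf u}([x,y],[z,a]),
\]
which is symmetric in \(x,y,z,a\).  The derivation property gives
\[
 P_{\mathbf u}([x,y],[z,a])
 =XZP_{\mathbf u}(y,a)+YZP_{\mathbf u}(x,a)
 +XAP_{\mathbf u}(y,z)+YAP_{\mathbf u}(x,z).
\]
In the cyclic sum the terms containing \(A\) cancel, leaving
\[
 \Phi(\mathbf x,a,\mathbf u)=\cyc[X,Y]P_{\mathbf u}(a,z)
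 =\Phi(\mathbf u,a,\mathbf x).
\]
Thus \(\Phi\) is symmetric in all seven variables.

For \(c\in W\), the derivation \([C,Q_{\mathbf x}(a)]\) is inner, and
\(J_{\ad d}(\mathbf u)=\Pi(\mathbf u,d)=0\) for all \(d\in W\).  Hence
\(\Phi\circ(C_1+C_2+C_3+C_4)=0\), where \(C_i\) is \(C\) acting on the \(i\)-th
factor of \(W^{\otimes7}\).  By symmetry,
\(\Phi\circ(B_4+B_5+B_6+B_7)=0\) for \(b\in W\).  Taking the commutator gives
\(\Phi\circ[B,C]_4=0\).  Therefore \(\Phi\) vanishes whenever one of its
arguments lies in \(L\).

\smallskip\noindent\textbf{Self-adjoint operators on \(W\).}
Let \(\mathbf x\in L^3\) and \(a\in W\), and let \(q\in\Der L\) be the
restriction of \(Q_{\mathbf x}(a)\).  In \(\Der L\) we have
\[
 [q,b]=P_{\mathbf x}(a,b)\in L,\qquad
 \Pi(\mathbf u,q)=\Phi(\mathbf x,a,\mathbf u)=0
 \qquad(b\in W,\ \mathbf u\in W^3).
\]
Since \(\Pi\) is alternating, it vanishes on \(W+\K q\).  By maximality,
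\(q\in W\).  Thus \(a\mapsto q\) is an endomorphism \(f_{\mathbf x}\) of \(W\),
and
\[
 [f_{\mathbf x}a,b]=P_{\mathbf x}(a,b)=[a,f_{\mathbf x}b].
\]

\smallskip\noindent\textbf{Conclusion.}
By Lemma~\ref{lem:adjoint}, it suffices to show that some \(f_{\mathbf x}\) is
not a scalar.  Suppose that \(f_{\mathbf x}=\gamma(\mathbf x)\in\K\) for all
\(\mathbf x\in L^3\), and form \(\theta\) in \(L\).  The coefficients of
\(\Theta^2[\Theta a,b]\) are then \(\gamma(\mathbf x)[a,b]\).  Applying
\(\Theta\), we see that
\(\sum_{i=1}^4\gamma(x_1,\ldots,\widehat{x_i},\ldots,x_4)\,x_i\) centralises
\(L\), and hence is zero.  Since \(\dim L>3\), it follows that \(\gamma=0\).
Now \eqref{eq:JAB} gives \(\g^2\subseteq H\), which contradicts
Lemma~\ref{lem:g2}.
\end{proof}

\section{The classification}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) are Propositions~\ref{prop:three}
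and~\ref{prop:zassenhaus}.  These also show that the algebras in (i) and (ii)
satisfy \eqref{eq:St} and have non-scalar Hom--Lie structures.  Conversely, by
Proposition~\ref{prop:odd-pair} and Theorem~\ref{thm:two-pair}, every simple
Lie algebra satisfying \eqref{eq:St} occurs in (i) or (ii).  For all other
simple Lie algebras, Theorems~\ref{thm:odd-scalar} and~\ref{thm:two-scalar}
give \(\HomLie(L)=\K\id_L\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The centroid of \(L\) is the ground field.  Suppose that \(\dim L>3\) and
\(\dim\HomLie(L)>1\).  Then \(L\) satisfies \eqref{eq:St}, and the pair given
by Proposition~\ref{prop:odd-pair} or Theorem~\ref{thm:two-pair} is
finite-dimensional.  By Lemma~\ref{lem:finite}, \(L\simeq W(1;n)^{(1)}\).  This
algebra equals \(W(1;n)\) for odd \(p\), and has dimension \(2^n-1\) for
\(p=2\).  The stated dimensions now follow from Theorem~\ref{thm:main}, since
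\(\dim\OO(1;n)=\dim W(1;n)=p^n\).
\end{proof}

It was observed in \cite{XJL,XL} that the Hom--Lie spaces computed there are
closed under the anticommutator, and \cite{MZ,Z} ask for which Lie algebras
this happens.  It happens for all simple ones.

\begin{corollary}
Let \(L\) be a simple Lie algebra over any field.  If
\(\varphi,\psi\in\HomLie(L)\), then \(\varphi\psi+\psi\varphi\in\HomLie(L)\).
In particular, \(\HomLie(L)\) is a Jordan algebra if the characteristic is not
\(2\).
\end{corollary}

\begin{proof}
Commutative algebras of operators and spaces of self-adjoint maps are closed
under the anticommutator.  This leaves only part (ii) of
Theorem~\ref{thm:main} in characteristic \(2\).  There the anticommutator is
the commutator, and the assertion follows from
\([\ad v,\ad w]=\ad[v,w]\) and \([\ad w,M_u]=M_{w(u)}\).
\end{proof}

\end{document}
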